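\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The polynomial Littlewood--Offord problem modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $f$ be a polynomial of degree at most $d$ over $\F$, evaluated at a uniformly random point $\xi$ of the Boolean cube. How likely is it to vanish? Over the reals, this is the polynomial Littlewood--Offord problem. The known methods that reach the correct exponent in all degrees rest on influence estimates which are false modulo $p$.

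We determine the correct exponent modulo $p$, in every degree. If $p$ is large in terms of $d$, and $f$ cannot be made constant by fixing fewer than $m$ variables, then
\[\Pr[f(\xi)=0]\le d/p+m^{-1/2+o(1)}.\]
The constant $d$ and the exponent $1/2$ are both best possible. Once $m$ exceeds a constant multiple of $p^2\log p$, the second term is exponentially small in $m/p^2$. The proof extends the inductive decoupling scheme of Kwan and Sauermann from a single quadric to systems of polynomials of arbitrary degree.
\end{abstract}

\section{Introduction}

Two basic inequalities limit how often a polynomial can vanish at a random point. The \emph{Schwartz--Zippel lemma} says that a nonzero polynomial of degree $d$ vanishes on at most a $d/p$ fraction of $\F^n$. The \emph{Erd\H os--Littlewood--Offord theorem}~\cite{Erd45} says that a real linear form with $m$ nonzero coefficients takes any given value on at most an $O(1/\sqrt m)$ fraction of $\{0,1\}^n$. In this paper we study the problem in which both effects are present: the polynomial has coefficients in $\F$, but its input $\xi$ is uniform on $\{0,1\}^n$. (For odd $p$, one may equivalently use $\{-1,1\}^n$.)

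The linear case is classical. A linear form over $\F$ with $m$ nonzero coefficients has all point probabilities $O(1/p+1/\sqrt m)$; see Vaughan and Wooley~\cite{VW91} and Griggs~\cite{Gri93}, and \cite{JS19} for general groups.

In higher degree, nearly all progress has been in characteristic zero. Costello, Tao and Vu~\cite{CTV06} and Razborov and Viola~\cite{RV13} obtained bounds of the form $m^{-c_d}$. The exponent $1/2-o(1)$ was reached by Costello~\cite{Cos13} for $d=2$, and by Meka, Nguyen and Vu~\cite{MNV16}, using work of Kane~\cite{Kan14}, for all $d$. Kwan and Sauermann~\cite{KS23} proved the optimal bound $O(1/\sqrt m)$ for $d=2$. Very recently this bound was proved in all degrees, by an argument due to GPT-6 Pro and presented by Grebennikov~\cite{Gre26}; see also the proof of the asymptotic Gotsman--Linial conjecture in~\cite{OAI26}.

Much less is known modulo $p$. The decoupling arguments of \cite{CTV06,RV13} work over any field, and give $O_d((1/p+1/\sqrt m)^{c_d})$ with $c_d$ exponentially small in $d$. For \emph{fixed} $p$, Gowers and Karam~\cite{GK22} showed that polynomials of high rank are equidistributed on the cube. It is plausible that the proof in \cite{KS23} can be adapted to $\F$ when $d=2$. For $d\ge3$, we know of no earlier bound with the correct exponents that is uniform in $p$ and $m$.

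We prove such a bound. As in \cite{KS23}, say that $f$ \emph{robustly depends on $m$ variables} if no assignment of values in $\{0,1\}$ to fewer than $m$ variables makes $f$ constant on the resulting subcube. This holds, for example, if $f$ has degree $d$ and contains $m$ multilinear monomials of degree $d$ in disjoint sets of variables.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is $p_0$ such that the following holds for all primes $p\ge p_0$ and all $\eps>0$. Let $f\in\F[x_1,\dots,x_n]$ have degree at most $d$ and robustly depend on $m\ge1$ variables. Then, for uniformly random $\xi\in\{0,1\}^n$,
\[
\Pr[f(\xi)=0]\le \frac dp+\frac{C_{d,\eps}}{m^{1/2-\eps}},
\]
where $C_{d,\eps}$ depends only on $d$ and $\eps$.
\end{theorem}

Of course, for $p<p_0$ the bound $O_d(1/p)$ is trivial. When $m$ is slightly larger than $p^2$, we show that the Schwartz--Zippel bound holds on the cube almost exactly.

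\begin{theorem}\label{thm:SZ}
For every $d\ge 1$ there is $C$ such that, for $f$ as above, if $p\ge C$ and $m\ge Cp^2\log p$, then
\[
\Pr[f(\xi)=0]\le \frac dp+\exp\Bigl(-\frac{m}{Cp^2}\Bigr).
\]
\end{theorem}

\begin{remark}
Let $p>d$ and $n=m+d-1$, and let $c_1,\dots,c_d$ be the $d$ most likely values of $\xi_1+\dots+\xi_n$ modulo $p$. The polynomial $\prod_{a=1}^d(x_1+\dots+x_n-c_a)$ robustly depends on $m$ variables. It vanishes with probability at least $d/p$, and also with probability $\Omega_d(1/\sqrt m)$. So neither the constant $d$ nor the exponent $1/2$ can be improved. We expect that $\eps$ can be removed from Theorem~\ref{thm:main}, but we do not prove this.
\end{remark}

\begin{remark}
Both theorems apply to modular edge statistics. If a $d$-uniform hypergraph has a matching of size $m$, they bound the probability that a uniformly random set of vertices induces a prescribed number of edges modulo $p$.
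\end{remark}

\textit{Notation.} We write $[n]=\{1,\dots,n\}$, and $e_j$ for the $j$-th standard basis vector. Throughout, $p$ is prime and $\K$ is the algebraic closure of $\F$. Implicit constants never depend on $p$ or $n$, and logarithms are natural. For $b>0$, put
\[\rho(b)=\min\bigl\{1,\max\{1/p,\,b^{-1/2}\}\bigr\}.\]
Note that $\rho(b)\le\rho(b/C)\le\sqrt C\rho(b)$ for $C\ge1$.

\section{Key ideas, in comparison with previous work}

\subsection{The limits of influence estimates}
The bounds in \cite{MNV16,Gre26} go through total influence: over the reals, the zero set of a bounded-degree polynomial has total influence about $\sqrt n$ at most. This fails modulo $p$. When $p$ is much smaller than $\sqrt n$, the zero set of $x_1+\dots+x_n$ has total influence of order $n/p$. So we need a method in which the arithmetic of $\F$ enters explicitly.

\subsection{Inductive decoupling in higher degree}
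Decoupling splits the variables as $(y,z)$, resamples $y$, and bounds $\Pr[f=0]^2$ by the probability that $f(y,z)=f(y',z)=0$. Traditionally one keeps only the difference of these two equations, which has lower degree in $z$. This loses a square root. The key idea of Kwan and Sauermann~\cite{KS23} is to keep \emph{both} equations and iterate. The number of top-degree equations stays fixed, while the cost of eventually discarding them halves at each step.

For quadratics, all the new equations are linear. In higher degree they are not, and \cite{KS23} points to the resulting intersections as the obstacle to extending the scheme. We get around this by strengthening the statement. We bound the probability that a \emph{regular} family of polynomials takes its value in an \emph{arbitrary} variety of bounded complexity. This class of problems is closed under decoupling. Moreover, the conditions that a decoupling step imposes on $(y,y')$ involve only the linear members of the family. A count of fibre dimensions, in the spirit of Larsen and Pink~\cite{LP11}, then shows that each step preserves the expected exponent.

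\subsection{Regularity and its inheritance}
Expressing a polynomial through a bounded family of high-rank polynomials is a familiar device~\cite{GT09,AH20}. On the cube it needs extra care, since the relations $x_j^2=x_j$ make diagonal coefficients meaningless (see \cite{GK22,Kar22}). We define regularity by the presence of many small \emph{witnesses}, which involve only off-diagonal coefficients. We then show that most witnesses survive a decoupling step, except with probability an arbitrarily large power of $\rho$. This is a nonlinear counterpart of the robust rank inheritance lemma of~\cite{KS23}.

\section{Preliminaries}

We use decoupling in the following form, which is immediate from the Cauchy--Schwarz inequality in $z$.

\begin{lemma}\label{lem:decoupling}
Let $y,y',z$ be independent, with $y'$ distributed as $y$. For any bounded complex function $g$, we have $|\E\, g(y,z)|^2\le \E\bigl[g(y',z)\overline{g(y,z)}\bigr]$.
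\end{lemma}

Next, we recall Schwartz's original form of the Schwartz--Zippel lemma~\cite{Sch80}.

\begin{lemma}\label{lem:schwartz}
If a nonzero polynomial over $\F$ has a lexicographically leading monomial of total degree $\delta$, then it vanishes on at most a $\delta/p$ fraction of its inputs.
\end{lemma}

In particular, a nonzero polynomial of degree $\delta<p$ has a non-root over $\F$ with at most $\delta$ nonzero coordinates. To see this, choose a monomial and set all variables outside it to zero.

A \emph{variety} is a Zariski-closed subset $V\subseteq\K^N$. It has \emph{complexity at most $D$} if $N\le D$ and $V$ is defined by polynomials of degree at most $D$. The empty set has infinite codimension. The following facts are standard, and the bounds are uniform in the characteristic (see for example \cite[Section~3 and Appendix~A]{BGT11} for this formalism).

\begin{fact}\label{fact:AG}
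Let $V\subseteq\K^{N_1}\times\K^{N_2}$ have complexity at most $D$.
\begin{enumerate}
\item[(i)] $V$ has $O_D(1)$ irreducible components, each of degree $O_D(1)$.
\item[(ii)] The closure of the projection of $V$ to $\K^{N_1}$ has complexity $O_D(1)$ and dimension at most $\dim V$.
\item[(iii)] For $\gamma\ge0$, the closure of the set of points of $\K^{N_1}$ whose fibre in $V$ has dimension $\gamma$ has complexity $O_D(1)$ and dimension at most $\dim V-\gamma$.
\end{enumerate}
\end{fact}

The arithmetic of $\F$ enters through the next lemma. It is a modular version of the linear-algebraic approach to the Littlewood--Offord problem (compare~\cite{Pro82}).

\begin{lemma}\label{lem:jordan}
Let $\nu(t)$ be the number of Jordan blocks of multiplication by $w_1+\dots+w_t$ on $\K[w_1,\dots,w_t]/(w_1^2,\dots,w_t^2)$. Then $2^{-t}\nu(t)\le 1/p+(t+1)^{-1/2}$.
\end{lemma}

\begin{proof}
Adding a variable replaces a block of size $\sigma$ by the operator $u+w$ on $\K[u,w]/(u^\sigma,w^2)$. Its cokernel has dimension $\min\{\sigma,2\}$. If $\sigma<p$, then $(u+w)^\sigma=\sigma u^{\sigma-1}w\ne0$ and $(u+w)^{\sigma+1}=0$, so we obtain blocks of sizes $\sigma+1$ and $\sigma-1$ (the latter absent if $\sigma=1$). If $\sigma=p$, then $(u+w)^p=0$, so we obtain two blocks of size $p$.

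Thus the blocks of size less than $p$ correspond to walks with $t$ steps $\pm1$ which start at $1$ and stay in $[1,p-1]$. There are at most $\binom t{\lfloor t/2\rfloor}\le2^t(t+1)^{-1/2}$ of these. There are at most $2^t/p$ blocks of size $p$.
\end{proof}

\section{The linear case, from a geometric point of view}

We first bound the probability that a linear image of the cube lies in a variety. In characteristic zero, the following bound was proved by Hal\'asz~\cite{Hal77} for subspaces and by Kwan and Sauermann~\cite{KS23} for quadrics. The general case is due to Grebennikov and Kwan~\cite{GrK25}, who used lattice point counting. Our proof is by degeneration to monomials.

\begin{proposition}\label{prop:linear}
Suppose that $a_1,\dots,a_n\in\F^N$ contain $t\ge1$ disjoint bases, and let $a_0\in\F^N$. If $V\subseteq\K^N$ has complexity at most $D$ and codimension at least $c$, then
\[\Pr[a_0+\xi_1a_1+\dots+\xi_na_n\in V]=O_D(\rho(t)^c).\]
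\end{proposition}

\begin{proof}
By conditioning and translating $V$, we may assume that $a_0=0$ and that $a_1,\dots,a_n$ consist exactly of $t$ bases. By Fact~\ref{fact:AG}(i), we may assume that $V$ is irreducible, of bounded degree and of codimension exactly $c\ge1$. Write the random sum as $X=X_1+\dots+X_t$, where $X_\beta$ is uniform on the vertex set $P_\beta$ of the parallelepiped spanned by the $\beta$-th basis.

\textbf{Step 1: Choosing coordinates.} Choose linear coordinates $u_1,\dots,u_N$ over $\K$ so that the projective closure of $V$ misses the points at infinity with $u_{c+1}=\dots=u_N=0$. A generic choice works, by dimension. For $j\le c$, the projection of $V$ to the coordinates $u_j,u_{c+1},\dots,u_N$ is then a hypersurface of some degree $D_j\le\deg V$. Its equation $g_j$ can be normalised so that $u_j^{D_j}$ has coefficient $1$. This is the leading monomial of $g_j$ in the graded lexicographic order with $u_1>\dots>u_N$, which we use from now on.

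\textbf{Step 2: Degeneration.} Call a monomial \emph{standard} for $P_\beta$ if it is not the leading monomial of any polynomial vanishing on $P_\beta$. The standard monomials form a basis for the functions on $P_\beta$. They include $1,u_1,\dots,u_N$, since $P_\beta$ lies in no affine hyperplane. Let $A_\beta$ be the quotient of $\K[u_1,\dots,u_N]$ by the nonstandard monomials.

The space $\mathcal M$ of $\K$-valued functions on the cube has a basis of products $\prod_\beta\mu_\beta(X_\beta)$, with each $\mu_\beta$ standard. Filter $\mathcal M$ according to the size of the monomial $\prod_\beta\mu_\beta$. On $P_\beta$, a nonstandard monomial is a combination of smaller standard ones. So the associated graded space is $A=A_1\otimes\dots\otimes A_t$, and multiplication by the $j$-th coordinate of $X$ induces the sum of the actions of $u_j$ on the factors. We regard this sum as the action of $u_j$ on $A$. Multiplication by $g_j(X)$ induces $u_j^{D_j}$.

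Hence the number of points of the cube with $X\in V$ is at most
\[
\dim\Bigl(\mathcal M\Big/\sum_{j\le c}g_j(X)\mathcal M\Bigr)\le\dim\Bigl(A\Big/\sum_{j\le c}u_j^{D_j}A\Bigr)\le D_1\cdots D_c\cdot\kappa(A),
\]
where $\kappa(A)=\dim(A/\sum_{j\le c}u_jA)$.

\textbf{Step 3: Separating the directions.} Assign a direction $j(\beta)\in[c]$ to each $\beta$, using each direction at least $\lfloor t/c\rfloor$ times. The module $A_\beta$ surjects onto $\K[u_{j(\beta)}]/(u_{j(\beta)}^2)$, on which the other variables act as zero. The kernel has $2^N-2$ composition factors, on which all the variables act as zero.

These filtrations induce a filtration of $A$, and $\kappa$ is subadditive in exact sequences. A subquotient with $t_j$ two-dimensional factors in direction $j$, for each $j$, has $\kappa=\prod_j\nu(t_j)$. Dividing by $2^{Nt}$, we obtain
\[2^{-Nt}\kappa(A)\le\prod_{j\le c}\E\bigl[2^{-t_j}\nu(t_j)\bigr],\]
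where now $t_j$ is binomial, with at least $\lfloor t/c\rfloor$ trials and success probability $2^{1-N}$. We have $\E[1/(t_j+1)]\le c2^{N-1}/t$. So Lemma~\ref{lem:jordan} and Jensen's inequality show that each factor is $O_D(\rho(t))$.
\end{proof}

\section{Proof strategy for the general case}

A \emph{family} on a set of variables $J$ is a list $q=(q_1,\dots,q_k)$ of multilinear polynomials over $\F$, with \emph{assigned degrees} $d_i\ge\max\{1,\deg q_i\}$. Its \emph{degree} is $\max_i d_i$. The \emph{top form} $T_i$ is the symmetric $d_i$-linear form on $\F^J$ defined as follows: $T_i(e_{j_1},\dots,e_{j_{d_i}})$ is the coefficient of $x_{j_1}\cdots x_{j_{d_i}}$ in $q_i$ if the indices are distinct, and zero otherwise. Fixing some of the variables simply restricts the top forms.

Given $v_1,\dots,v_s\in\F^J$, a \emph{row} is a pair $(i,S)$ with $S\subseteq[s]$ and $|S|=d_i-1$. We identify it with the linear form $T_i(v_S,\cdot)$, obtained by inserting the vectors $v_\sigma$ with $\sigma\in S$. We always take $s$ to be at least the degree of the family.

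\begin{definition}
A set $W\subseteq J$ is an \emph{$s$-witness} for $q$ if there are vectors $v_1,\dots,v_s$ and sets $I_1,\dots,I_s$ such that
\begin{enumerate}
\item[(a)] the supports of $v_1,\dots,v_s$ and the sets $I_1,\dots,I_s$ are $2s$ pairwise disjoint subsets of $W$, and
\item[(b)] for each $h\in[s]$, the rows are linearly independent on $\F^{I_h}$.
\end{enumerate}
The family is \emph{$(s,b)$-regular} if $J\setminus E$ is an $s$-witness whenever $|E|\le b$.
\end{definition}

This is a robust, off-diagonal relative of the universality property of high-rank polynomials in \cite{KZ20}. Regularity passes to subfamilies, and is preserved when $s$ or $b$ is decreased. For a linear family, it says that the coefficient vectors robustly have full rank.

If $p$ is large in terms of $d,k,s$, then every $s$-witness contains one of size $O_{d,k,s}(1)$. Indeed, shrink each $I_h$ so that (b) says that a square determinant is nonzero. The product of these determinants is a nonzero polynomial of bounded degree in the entries of $v_1,\dots,v_s$ on their supports. So it has a non-root with boundedly many nonzero entries.

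Our main technical result is a Hal\'asz-type bound for regular families.

\begin{theorem}\label{thm:system}
For all $d,D\ge1$ and $\eps>0$, there are $s$ and $C$ such that the following holds for $p\ge C$. Let $q=(q_1,\dots,q_k)$ be an $(s,b)$-regular family of degree at most $d$. If $V\subseteq\K^k$ has complexity at most $D$ and codimension at least $c$, then
\[\Pr[q(\xi)\in V]\le C\rho(b)^{c-\eps}.\]
\end{theorem}

To apply this to a single polynomial, we use the following lemma, proved in Section~\ref{sec:reg}.

\begin{lemma}\label{lem:reg}
For every $d$ and every function $s(\cdot)\ge d$, there is $K$ such that the following holds for $p\ge K$ and $b\ge1$. If $f$ has degree at most $d$, then the cube can be partitioned into subcubes, each fixing at most $Kb$ variables, on each of which
\[f=\Phi(q_1,\dots,q_k).\]
Here $k\le K$, the family $q$ is $(s(k),b)$-regular and has degree at most $d$, and $\Phi$ is a polynomial over $\F$ of weighted degree at most $d$, where the $i$-th variable has weight $d_i$.
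\end{lemma}

Given a partition $J=Y\cup Z$ and points $y,y'\in\{0,1\}^Y$, define the \emph{derived family} $q^{y,y'}$ on $Z$. It consists of
\begin{itemize}
\item the polynomials $q_i(y,\cdot)$ for all $i$, with assigned degrees $d_i$, and
\item the differences $q_i(y',\cdot)-q_i(y,\cdot)$ for all $i$ with $d_i\ge2$, with assigned degrees $d_i-1$.
\end{itemize}
Their top forms are the restrictions to $Z$ of $T_i$ and $T_i(y'-y,\cdot,\dots,\cdot)$ respectively. The next lemma, proved in Section~\ref{sec:inherit}, lets us iterate decoupling.

\begin{lemma}\label{lem:inherit}
For all positive integers $d,k,A$ and $s'\ge d$, there are $s$ and $C$ such that the following holds for $p\ge C$. Let $q$ be an $(s,b)$-regular family with at most $k$ members and degree between $2$ and $d$. Then there is a partition $J=Y\cup Z$ with the following properties.
\begin{enumerate}
\item[(a)] The columns indexed by $Y$ in the coefficient matrix of the members with $d_i=1$ contain at least $b/C$ disjoint bases.
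\item[(b)] For every $y$, and for uniformly random $y'$, the family $q^{y,y'}$ is $(s',b/C)$-regular with probability at least $1-C\rho(b)^A$.
\end{enumerate}
\end{lemma}

\section{Regularisation}\label{sec:reg}

The absence of a witness is a determinantal identity. Differentiating it gives a decomposition of a member of the family. This way of using a minimal identity goes back to Draisma; see in particular Draisma and Karam~\cite{DK24}.

\begin{lemma}\label{lem:decompose}
For all $d,k,s$ there is $C$ such that the following holds for $p\ge C$. Let $q$ be a family with $k$ members and degree at most $d$, and suppose that $J'\subseteq J$ is not an $s$-witness. Then there are a set $W\subseteq J'$ with $|W|\le C$, an integer $e\ge1$, and coefficients $c_i$ (for $d_i=e$), not all zero, with the following property. After any assignment to the variables outside $J'\setminus W$, we have
\[\sum_{i:\,d_i=e}c_iq_i=H_0+\sum_{\alpha=1}^{C'}G_\alpha H_\alpha\]
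on the resulting subcube. Here $C'\le C$ and $\deg H_0<e$, and for each $\alpha\ge1$ there is $1\le e_\alpha<e$ with $\deg G_\alpha\le e_\alpha$ and $\deg H_\alpha\le e-e_\alpha$.
\end{lemma}

\begin{proof}
\textbf{Step 1: A maximal partial witness.} Order the $R$ rows so that $d_i$ is nondecreasing. Given $v_1,\dots,v_s$, the \emph{determinant} of a list of $a\le R$ distinct coordinates is the determinant of the first $a$ rows on those coordinates. (It is $1$ if $a=0$.) A \emph{configuration} consists of vectors $v_1,\dots,v_s$, together with $h$ lists of length $R$ and a last list of length $a<R$. We require that all supports and lists are disjoint subsets of $J'$, and that all the lists have nonzero determinant.

Since $J'$ is not a witness, we always have $h<s$. Choose a configuration maximising $hR+a$. By the remark after Lemma~\ref{lem:schwartz}, we may assume that it occupies a set $W$ of bounded size. Let the $(a+1)$-th row be $(i_0,S_0)$, and let $e=d_{i_0}$. For notational convenience, relabel the vectors so that $S_0=[e-1]$.

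\textbf{Step 2: Differentiating.} Take any distinct $j_1,\dots,j_e\in J'\setminus W$. Replace $v_\sigma$ by $v_\sigma+\tau_\sigma e_{j_\sigma}$ for each $\sigma\in S_0$, and append $j_e$ to the last list. Let $\Delta(\tau)$ be the determinant of this extended list, and let $\Pi(\tau)$ be the product of the determinants of the other $h$ lists. By maximality, $\Pi(\tau)\Delta(\tau)=0$ for all $\tau\in\F^{e-1}$. Since $p$ is large and $\Pi(0)\ne0$, the polynomial $\Delta$ is zero.

Now consider the coefficient of $\tau_1\cdots\tau_{e-1}$ in $\Delta$. Expanding the determinant writes it as a sum of boundedly many products, with one factor for each column. In each product, the indices $j_1,\dots,j_e$ are distributed among the factors, and $j_e$ occurs in the factor from the last column.

Suppose that this factor contains all $e$ indices. Then its row $(i,S)$ satisfies $S\supseteq S_0$. By our ordering of the rows, this forces $d_i=e$ and $S=S_0$. So these products sum to $\sum_{d_i=e}c_iT_i(e_{j_1},\dots,e_{j_e})$, where each $c_i$ is zero or a cofactor evaluated at $\tau=0$. The $c_i$ do not depend on $j_1,\dots,j_e$. Also $c_{i_0}\neq0$, since it is the determinant of the original last list. Every other product splits into two functions of complementary sets of indices. Thus, for all distinct $j_1,\dots,j_e\in J'\setminus W$,
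\begin{equation}\label{eq:split}
\sum_{i:\,d_i=e}c_iT_i(e_{j_1},\dots,e_{j_e})=\sum_{\alpha}g_\alpha\bigl((j_\sigma)_{\sigma\in S_\alpha}\bigr)\,h_\alpha\bigl((j_\sigma)_{\sigma\in[e]\setminus S_\alpha}\bigr),
\end{equation}
for boundedly many functions $g_\alpha,h_\alpha$ and sets $\emptyset\ne S_\alpha\subsetneq[e]$.

\textbf{Step 3: Returning to polynomials.} Multiply \eqref{eq:split} by $x_{j_1}\cdots x_{j_e}$ and sum over all tuples of distinct indices. On the left we get $e!$ times the degree-$e$ part of $\sum c_iq_i$ in the variables $J'\setminus W$. On the right, the $\alpha$-th term becomes a product of polynomials of degrees at most $|S_\alpha|$ and $e-|S_\alpha|$, minus the terms of that product with a repeated variable. On the cube, those terms have degree less than $e$. Fixing the other variables also contributes only terms of degree less than $e$. Dividing by $e!$ completes the proof.
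\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Start with the family consisting of the multilinearisation of $f$, with assigned degree $d$. Suppose that the current family has $k$ members and is not $(s(k),b)$-regular. Then some set $E$ with $|E|\le b$ has a complement which is not a witness. Apply Lemma~\ref{lem:decompose} to this complement, and split into subcubes according to the values on $E\cup W$.

On each subcube, solve for a member $q_{i_0}$ with $c_{i_0}\ne0$. Replace it by the polynomials $G_\alpha,H_\alpha,H_0$, with assigned degrees $e_\alpha$, $e-e_\alpha$ and $e-1$. (If $e=1$, then $H_0$ is constant and nothing is added.) Substituting into $\Phi$ does not increase its weighted degree.

Let $k_e$ count the members of assigned degree $e$. Each step decreases $(k_d,\dots,k_1)$ lexicographically, and increases $k$ by an amount bounded in terms of $d$, $k$ and $s(k)$. By K\H onig's lemma, the number of steps and the sizes of all the families are bounded in terms of $d$ and $s(\cdot)$. Each step fixes at most $b+O(1)$ variables, and the lemma follows.
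\end{proof}

\section{Robust rank inheritance}\label{sec:inherit}

We first prove that it is very unlikely for most of a large collection of algebraic conditions to hold at once. Lemma~2.1-type results of this kind appear in \cite{KS23} for linear conditions, under the name of anticoncentration in the Hamming norm, and Step 1 below uses the ``dropping to a subspace'' argument of \cite{KS23,GrK25}.

\begin{lemma}\label{lem:hamming}
For every $D$ there is $M$ such that the following holds for $p\ge M$. Let $G_1,\dots,G_B\colon\F^n\to\F^N$ be affine maps, and let $Y_1,\dots,Y_B\subseteq[n]$ be disjoint. Suppose that the columns of $G_l$ indexed by $Y_l$ contain $M$ disjoint bases, for each $l$. Let $V_1,\dots,V_B\subseteq\K^N$ have complexity at most $D$ and codimension at least $r\ge1$. Then
\[\Pr\bigl[G_l(\xi)\in V_l\text{ for more than }3B/4\text{ indices }l\bigr]=O_D\bigl(\rho(B)^{r/8}\bigr).\]
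\end{lemma}

\begin{proof}
We may assume that $r\le N$. Let $t=\lceil B^{1/4}\rceil$.

\textbf{Step 1: Dropping to subspaces.} For each $l$, there are a subspace $U_l\subseteq\F^N$ and a set $E_l$ of at most $N^2t$ coordinates such that the columns of $G_l$ outside $E_l$ lie in $U_l$ and contain $t$ disjoint bases of $U_l$. Indeed, start with $\F^N$. If there are fewer than $t$ disjoint bases, delete a maximal collection of them and pass to the span of the remaining columns. This can happen at most $N$ times.

Write $\bar U_l$ for the $\K$-span of $U_l$. Let $V_l'$ be the set of $a\in\K^N$ such that $V_l\cap(a+\bar U_l)$ has codimension less than $r/2$ in $a+\bar U_l$. The variety $\{(a,u)\in\K^N\times\bar U_l:a+u\in V_l\}$ has dimension at most $N-r+\dim U_l$. So by Fact~\ref{fact:AG}(iii), $V_l'$ lies in a proper subvariety of complexity $O_D(1)$. Let $\mathcal A_l$ be the event that $G_l(\xi)\in V_l'$. As $V_l'$ is invariant under $\bar U_l$, this event depends only on the coordinates in $E_l$.

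\textbf{Step 2: The robust directions.} Condition on the coordinates in $E_l$, and suppose that $\mathcal A_l$ fails. By Proposition~\ref{prop:linear} applied inside $U_l$, the conditional probability that $G_l(\xi)\in V_l$ is $O_D(\rho(t)^{r/2})=O_D(\rho(B)^{r/8})$. By Markov's inequality, outside an event of probability $O_D(\rho(B)^{r/8})$ there are at most $B/4$ indices $l$ for which $G_l(\xi)\in V_l$ but $\mathcal A_l$ fails.

\textbf{Step 3: The sparse directions.} Conditionally on any outcome of the coordinates outside $Y_l$, Proposition~\ref{prop:linear} shows that $\mathcal A_l$ has probability $O_D(\rho(M))$. Choose $M$ so that this is at most $1/8$.

Join distinct $l,l'$ by an edge if $E_l\cap Y_{l'}\ne\emptyset$ or $E_{l'}\cap Y_l\ne\emptyset$. Each $E_l$ meets at most $N^2t$ of the sets $Y_{l'}$. So every subgraph has average degree at most $2N^2t$, and the graph has a proper colouring with $\chi=2N^2t+1$ colours.

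Fix a colour class, and condition on all coordinates outside the sets $Y_l$ of that class. The events $\mathcal A_l$ in the class are then independent, each with probability at most $1/8$. If the class has size at least $B/(8\chi)$, Hoeffding's inequality shows that at most a quarter of them occur, except with probability $\exp(-B/(256\chi))$. The smaller classes contain at most $B/8$ indices in total. Since $\chi=O_D(B^{1/4})$, at most $3B/8$ of the events $\mathcal A_l$ occur, except with probability $O_D(B^{-N})$. Together with Step 2, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inherit}]
\textbf{Step 1: Setup.} With respect to $s'$ vectors, the derived family has two kinds of rows. There are $R_0$ \emph{old} rows $T_i(v_S,\cdot)$, with $|S|=d_i-1$. There are $R_1\ge1$ \emph{new} rows $T_i(y'-y,v_{S'},\cdot)$, with $|S'|=d_i-2$. In both cases the index sets are subsets of $[s']$.

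Put $L=R_0+R_1+8A$ and $N=R_1s'L$. Let $M$ be given by Lemma~\ref{lem:hamming} for a complexity bound $D=O_{d,k,s',A}(1)$, arising in Step 3. Take $s\ge s'+s'L+M$, large enough for all possible values of the assigned degrees. Since $s$-witnesses can be chosen of size at most some $w=O_{d,k,s}(1)$, we can greedily find $B\ge b/w$ disjoint $s$-witnesses.

\textbf{Step 2: Splitting a witness.} Consider the $l$-th witness, with vectors $v_1,\dots,v_s$ and sets $I_1,\dots,I_s$. Rename $s'L$ of the vectors $v_{s'+1},\dots,v_s$ as $w_{h,\beta}$, for $h\in[s']$ and $\beta\in[L]$. We claim that these can be modified, keeping all supports disjoint from each other and from $I_{s'+1},\dots,I_{s'+M}$, so that:
\begin{enumerate}
\item[(i)] for each $h$, the $R_0\times L$ matrix $\bigl(T_i(v_S,w_{h,\beta})\bigr)$ has rank $R_0$;
\item[(ii)] the $N$ linear forms $T_i(v_{S'},w_{h,\beta},\cdot)$ are independent on each of $I_{s'+1},\dots,I_{s'+M}$.
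\end{enumerate}
Before any modification (ii) holds, as these forms are distinct rows of the witness. For each $h\le s'$, choose coordinates $j_{h,1},\dots,j_{h,R_0}\in I_h$ on which the old rows are independent. Add $\tau e_{j_{h,\beta}}$ to $w_{h,\beta}$ for each $\beta\le R_0$. The minor in (i) on the first $R_0$ columns then has a nonzero coefficient of $\tau^{R_0}$, while suitable minors in (ii) are nonzero at $\tau=0$. Since $p$ is large, some $\tau\in\F$ satisfies both conditions.

Let $Y_l=I_{s'+1}\cup\dots\cup I_{s'+M}$. Let $Z_l$ be the union of the supports of $v_1,\dots,v_{s'}$ and all the $w_{h,\beta}$. Put $Y=\bigcup_lY_l$ and $Z=J\setminus Y$, so that $Z_l\subseteq Z$. The linear members of $q$ are independent on each $Y_l$, which proves (a).

\textbf{Step 3: Most witnesses survive.} Fix $y$, and define
\[G_l(y')=\bigl(T_i(y'-y,v_{S'},w_{h,\beta})\bigr)_{i,S',h,\beta}\in\F^N.\]
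By (ii), the columns of $G_l$ indexed by $Y_l$ contain $M$ disjoint bases. View a point of $\K^N$ as $s'$ matrices of size $R_1\times L$. Let $V_l$ be the set of points such that, for some $h$, placing the $h$-th matrix under the matrix in (i) gives rank less than $R_0+R_1$.

The complexity of $V_l$ is bounded in terms of $d,k,s',A$ alone. After restricting to the kernel of the matrix in (i), the condition for a given $h$ says that an $R_1\times(R_1+8A)$ matrix has rank less than $R_1$. So $V_l$ has codimension $8A+1$.

If $G_l(y')\notin V_l$, then for each $h$ the rows of $q^{y,y'}$ are independent on the union of the supports of $w_{h,1},\dots,w_{h,L}$. So $Z_l$ is an $s'$-witness for $q^{y,y'}$. By Lemma~\ref{lem:hamming}, at least $B/4$ of the disjoint sets $Z_l$ are witnesses, except with probability $O(\rho(b)^A)$. In that case $q^{y,y'}$ is $(s',b/(5w))$-regular, which proves (b).
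\end{proof}

\section{The inductive decoupling scheme}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
We may assume that $V$ is nonempty, so $c\le k\le D$. We may also assume that $b$ is large, since otherwise the bound is trivial.

We use induction on $d$. If $d=1$, regularity lets us greedily find at least $b/k$ disjoint bases among the coefficient columns, and Proposition~\ref{prop:linear} applies.

Now let $d\ge2$ and fix $h\ge1$. Let $\mathsf P(\lambda)$ be the following statement: for every $D$ there are $s$ and $C$ such that the conclusion of the theorem holds, with $\lambda$ in place of $\eps$, for all families with exactly $h$ members of assigned degree $d$. We show that $\mathsf P(h+1)$ holds, and that $\mathsf P(\lambda)$ implies $\mathsf P(\lambda/2)$. Together these give $\mathsf P(\eps)$ for all $\eps>0$. This suffices, as $h\le D$ and the case $h=0$ is the induction hypothesis.

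\textbf{Step 1: Discarding the top degree.} Project $V$ onto the coordinates of assigned degree less than $d$. By Fact~\ref{fact:AG}(ii), the closure of the image has bounded complexity and codimension at least $c-h$. The corresponding subfamily is regular. So the induction hypothesis, with $\eps=1$, gives $\mathsf P(h+1)$.

\textbf{Step 2: Decoupling.} Assume $\mathsf P(\lambda)$ and fix $D$. Let $s'$ be given by $\mathsf P(\lambda)$ for complexity $2D$. Let $s$ and the partition $Y\cup Z$ be given by Lemma~\ref{lem:inherit}, with $A=2D$. Write $\xi=(y,z)$, and let $y'$ be an independent copy of $y$. By Lemma~\ref{lem:decoupling},
\begin{equation}\label{eq:dec}
\Pr[q(\xi)\in V]^2\le\Pr\bigl[q(y,z)\in V\text{ and }q(y',z)\in V\bigr].
\end{equation}

Order the family so that its $k_2$ nonlinear members precede its $k_1$ linear members, according to assigned degree. The last $k_1$ coordinates of $q(y',z)-q(y,z)$ form a vector $\eta=\eta(y,y')$ which does not depend on $z$. For any $\eta\in\K^{k_1}$, define
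\[V_\eta=\bigl\{(u,\omega)\in\K^k\times\K^{k_2}:\ u\in V,\ u+(\omega,\eta)\in V\bigr\}.\]
This variety has complexity at most $2D$. The event on the right of \eqref{eq:dec} says precisely that $q^{y,y'}(z)\in V_{\eta(y,y')}$.

\textbf{Step 3: Counting dimensions.} The varieties $V_\eta$ are the fibres of a variety of triples $(u,\omega,\eta)$ which is isomorphic to $V\times V$. It therefore has codimension at least $2c$. For $0\le\gamma\le k+k_2$, let $H_\gamma\subseteq\K^{k_1}$ be the closure of the set of $\eta$ for which $V_\eta$ has codimension $\gamma$. By Fact~\ref{fact:AG}(iii), $H_\gamma$ has bounded complexity and codimension at least $2c-\gamma$. For fixed $y$, the vector $\eta(y,y')$ is an affine function of $y'$. So Lemma~\ref{lem:inherit}(a) and Proposition~\ref{prop:linear} give
\begin{equation}\label{eq:eta}
\Pr[\eta(y,y')\in H_\gamma]=O\bigl(\rho(b)^{2c-\gamma}\bigr).
\end{equation}

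\textbf{Step 4: Concluding.} The derived family still has exactly $h$ members of assigned degree $d$. Suppose that $(y,y')$ is such that this family is regular, as in Lemma~\ref{lem:inherit}(b), and that $V_\eta$ has codimension $\gamma$. Then $\mathsf P(\lambda)$ shows that $q^{y,y'}(z)\in V_\eta$ with conditional probability $O(\rho(b)^{\gamma-\lambda})$. The pairs for which regularity fails have probability $O(\rho(b)^{2D})$. Combining these bounds with \eqref{eq:dec} and \eqref{eq:eta}, we obtain
\[
\Pr[q(\xi)\in V]^2=O\Bigl(\rho(b)^{2D}+\sum_{\gamma}\rho(b)^{2c-\gamma}\rho(b)^{\gamma-\lambda}\Bigr)=O\bigl(\rho(b)^{2c-\lambda}\bigr).
\]
Taking square roots gives $\mathsf P(\lambda/2)$.
\end{proof}

\section{Deduction of main results}

To obtain the exact constant $d$, we need regular families to be equidistributed when $b$ is larger than $p^2$. Write $\psi(a)=e^{2\pi\mathrm ia/p}$ for $a\in\F$.

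\begin{lemma}\label{lem:fourier}
For all $d,k,A$ there are $s$ and $C$ such that the following holds for $p\ge C$. Let $q$ be an $(s,b)$-regular family with at most $k$ members and degree at most $d$. Then, for every nonzero coefficient vector $\theta$ over $\F$,
\[|\E\,\psi(\theta\cdot q(\xi))|\le C\rho(b)^A+C\exp\bigl(-b/(Cp^2)\bigr).\]
If $d=1$, the left-hand side is at most $\exp(-b/p^2)$.
\end{lemma}

\begin{proof}
If $d=1$, regularity implies that $\theta\cdot q$ has more than $b$ nonzero linear coefficients. Each contributes a factor of absolute value at most $\cos(\pi/p)\le\exp(-1/p^2)$.

For $d\ge2$ we use induction. We may assume that $\theta_i\ne0$ for some $i$ with $d_i=d$, as otherwise we can pass to a subfamily. Take $s'$ from the induction hypothesis with exponent $2A$, and apply Lemma~\ref{lem:inherit}, also with exponent $2A$. By Lemma~\ref{lem:decoupling},
\[|\E\,\psi(\theta\cdot q(\xi))|^2\le\E_{y,y'}\bigl|\E_z\,\psi\bigl(\theta\cdot(q(y',z)-q(y,z))\bigr)\bigr|.\]
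Up to an additive constant, the phase is a nontrivial combination of the differences in $q^{y,y'}$. These form a family of degree $d-1$, which is $(s',\Omega(b))$-regular except with probability $O(\rho(b)^{2A})$. Apply the induction hypothesis and take square roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SZ}]
Let $s(k)\ge d$ be given by Lemma~\ref{lem:fourier} with $A=k+2$, and let $K$ be given by Lemma~\ref{lem:reg}. Apply that lemma with $b=(m-1)/K$. For large $C$ we have $b\ge p^2$, so $\rho(b)=1/p$.

It suffices to prove the bound on each of the resulting subcubes. Fewer than $m$ variables have been fixed, so $f=\Phi(q)$ is not constant there. Hence $\Phi$ is not constant. Let $\delta$ be the proportion of $\F^k$ on which $\Phi$ vanishes. By Fourier inversion,
\begin{equation}\label{eq:inversion}
\Pr[\Phi(q(\xi))=0]\le\delta+p^k\max_{\theta\ne0}|\E\,\psi(\theta\cdot q(\xi))|.
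\end{equation}

Suppose first that $\Phi$ involves a variable of weight at least $2$. Put this variable first in the lexicographic order. The leading monomial of $\Phi$ contains it, and so has total degree at most $d-1$. Thus $\delta\le(d-1)/p$, by Lemma~\ref{lem:schwartz}. By Lemma~\ref{lem:fourier}, the second term in \eqref{eq:inversion} is $O_d(p^{-2})$ when $m\ge Cp^2\log p$ and $C$ is large. So for $p\ge C$ the total is at most $d/p$.

Otherwise, we may discard all the nonlinear members of $q$. Now $\delta\le d/p$, and the second term in \eqref{eq:inversion} is at most $p^K\exp(-b/p^2)$. For large $C$, this is at most $\exp(-m/(Cp^2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1/2$ and that $m$ is large in terms of $d$ and $\eps$. Let $p_0=C\ge1$ be the constant in Theorem~\ref{thm:SZ}. If $m\ge Cp^2\log m$, then that theorem gives the bound $d/p+1/m$.

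Otherwise $p\ge\sqrt{m/(C\log m)}$, so $p$ is also large in terms of $d$ and $\eps$. Let $s(k)\ge d$ be given by Theorem~\ref{thm:system} with $D=\max\{k,d\}$. Apply Lemma~\ref{lem:reg} with $b=(m-1)/K$, where $K$ is the constant from that lemma. As before, on each subcube we have $f=\Phi(q)$ for a nonconstant polynomial $\Phi$. Its zero set has codimension $1$ and complexity at most $\max\{k,d\}$. So Theorem~\ref{thm:system} gives
\[\Pr[f(\xi)=0]=O_{d,\eps}\bigl(\rho(m)^{1-\eps}\bigr)=O_{d,\eps}\Bigl(\Bigl(\frac{\log m}{m}\Bigr)^{(1-\eps)/2}\Bigr)=O_{d,\eps}\bigl(m^{-1/2+\eps}\bigr).\qedhere\]
\end{proof}

\section{Concluding remarks}

\textbf{Removing the $\eps$.} We conjecture that the second term in Theorem~\ref{thm:main} can be replaced by $O_d(1/\sqrt m)$. By Theorem~\ref{thm:SZ}, only the range where $p$ is at least of order $\sqrt{m/\log m}$ remains. In \cite{KS23}, decoupling is repeated about $\log\log m$ times, and the losses at successive steps are summable. Doing the same here would require regularising again as the scheme proceeds, and the bounds in Lemma~\ref{lem:reg} grow far too quickly for this.

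\textbf{Other moduli.} We assumed that $p$ is large in terms of $d$, and it would be interesting to know whether Theorem~\ref{thm:main} holds for every prime. For composite moduli the first term must change. For example, when $n$ is large, $(x_1+\dots+x_n)^2$ vanishes modulo $p^2$ with probability about $1/p$.

\textbf{Systems of equations.} Jin, Kwan, Sauermann and Wang~\cite{JKSW25} asked for analogues of Hal\'asz' inequality for several polynomials. Theorem~\ref{thm:system} provides one modulo $p$, for regular families. We have not tried to find the weakest rank condition under which it holds.

\end{document}
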